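\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
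\DeclareMathOperator*{\res}{res}

\title{Topological recursion along chains of symplectic dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study vacuum expectation values of arbitrarily long products of vertex operators and content product operators. They include the generating functions of weighted double Hurwitz numbers with internal faces and the nested hypergeometric tau functions. To every position in such a product we attach a spectral curve of genus zero. Under explicit rationality and generality assumptions, we prove that the correlators at that position satisfy topological recursion, in its logarithmic version when the curve requires it.

For three operators this extends a theorem of Bychkov, Dunin-Barkowski, Kazarian and Shadrin to infinitely many times and to all weights with rational logarithmic derivative. We show that each such weight has exactly one $\hbar$-deformation with the projection property, which answers a question from their paper. The proofs rest on a formula that transports correlators through the product one operator at a time.
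\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper establishes topological recursion for products of any number of Fock space operators, each of which is either a vertex operator or a content product operator. Products of three such operators generate weighted double Hurwitz numbers with internal faces. For them topological recursion was proved by Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS}, provided that only finitely many times are nonzero and the weight is a rational function multiplied by the exponential of a polynomial.

We remove the bound on the number of operators, allow infinitely many times, and treat the correlators at the interior positions of the product as well as at its ends. In the case of three operators we also find all weights for which the projection property holds.

Below we first recall the recursion and the known cases. We then introduce the correlators and their spectral curves and state the results.

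\subsection{Topological recursion and its known cases}
We write $\cS(u)=(e^{u/2}-e^{-u/2})/u$, $\set{n}=\{1,\dots,n\}$ and $B=dz_1dz_2/(z_1-z_2)^2$. The symbol $[u^k]$ extracts a coefficient, and $d\frac1{dx}$ is the operator $w\mapsto d(w/dx)$ on $1$-forms. A pair $(g,n)$ is \emph{stable} if $2g-2+n>0$.

\subsubsection{Loop equations and the projection property}\label{sec:TR}
Let $dx$ and $dy$ be meromorphic forms on $\C P^1$. A point is \emph{logarithmic} if $dy$ has a simple pole there while $dx$ is holomorphic and nonzero. For a zero $p$ of $dx$, let $\Xi_p$ be the span of the germs $(d\frac1{dx})^kw$ with $k\ge0$ and $w$ holomorphic at $p$.

Suppose that $dy$ is holomorphic and nonzero at the zeros of $dx$. Consider symmetric differentials $\omega^{(g)}_n$, rational in the stable cases, with $\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B$. They satisfy \emph{logarithmic topological recursion} if the following two conditions hold.
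\begin{itemize}
\item[(L)] For every zero $p$ of $dx$, the space $\Xi_p$ contains the forms $\omega^{(g)}_{n+1}(z,z_{\set n})$ and
\[
\frac1{dx(z)}\Bigl(\omega^{(g-1)}_{n+2}(z,z,z_{\set n})+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\set n}}\omega^{(g_1)}_{|I_1|+1}(z,z_{I_1})\,\omega^{(g_2)}_{|I_2|+1}(z,z_{I_2})\Bigr).
\]
Here $\omega^{(0)}_2(z,z)$ is regularized by subtracting $dx_1dx_2/(x_1-x_2)^2$.
\item[(P)] The stable differentials have no poles away from the zeros of $dx$, with one exception. At a logarithmic point $q$ with $\res_q dy=\beta$, the form $\omega^{(g)}_1$ has the same principal part as
\begin{equation}\label{eq:logpole}
[\hbar^{2g}]\Bigl(\frac{\beta}{\cS(\hbar\partial_x/\beta)}\log\bigl(x-x(q)\bigr)\Bigr)dx .
\end{equation}
\end{itemize}
These are the \emph{loop equations} and the \emph{projection property}. If the zeros of $dx$ are simple, they determine the differentials. If moreover there are no logarithmic points, they are equivalent to the usual residue formula of topological recursion~\cite{EO,BEO,BS}. The terms~\eqref{eq:logpole} were introduced in~\cite{ABDKS-log}, following~\cite{Hock}. At a multiple zero of $dx$ we impose in addition condition~\eqref{eq:gen} below. It determines the principal parts, and it is the defining relation of the generalized recursion of~\cite{ABDKS-gen}.

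\subsubsection{Weighted double Hurwitz numbers with internal faces}
On the Fock space $\C[[q_1,q_2,\dots]]$ put $J_k=k\partial_{q_k}$ and $J_{-k}=q_k$ for $k>0$, and $J_0=0$. The vacuum $|0\rangle$ is $1$, and $\langle0|$ takes the constant term. For $\hat\psi=\psi(\theta)+O(\hbar^2)\in\C[[\theta,\hbar^2]]$ with $\psi(0)=0$, the operator $\cD_{\hat\psi}$ multiplies the Schur function $s_\lambda$ by $\exp\sum_{(i,j)\in\lambda}\hat\psi(\hbar(j-i))$. We call $e^\psi$ the \emph{weight}.

The paper~\cite{BDKS} studies the $(m,n)$-point differentials $\omega^{(g)}_{m,n}$ of
\begin{equation}\label{eq:three}
\big\langle0\big|\,e^{\sum_{k>0}\frac{t_kJ_k}{k\hbar}}\;\cD_{\hat\psi}\;e^{\sum_{k>0}\frac{s_kJ_{-k}}{k\hbar}}\,\big|0\big\rangle
\end{equation}
on a sphere with three functions $X,Y,\Theta$ related by $XYe^{\psi(\Theta)}=1$. It is assumed there that $t=(t_1,\dots,t_d)$ and $s=(s_1,\dots,s_e)$ are small and generic, and that
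\begin{equation}\label{eq:old}
\hat\psi=\log R(\theta)+\cS(\hbar\partial_\theta)P(\theta),
\end{equation}
where $P$ is a polynomial and $R$ is a rational function with simple zeros and poles. Section~5 of~\cite{BDKS} then proves the projection property for all $\omega^{(g)}_{m,n}$, with diagonal poles allowed between the two groups of variables. It deduces topological recursion for $\omega^{(g)}_{m,0}$ and for $\omega^{(g)}_{0,n}$. Section~1.2.2 of that paper asks whether every $\psi$ with rational derivative has a deformation $\hat\psi$ for which the recursion holds, and names rational $P$ as a case left open.

\subsubsection{Related work}
Bonzom, Chapuy, Charbonnier and Garcia-Failde~\cite{BCCG} obtained a large part of this theorem independently, by deforming the spectral curve. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS-fs} placed a fourth operator $\cD$ on the left of~\eqref{eq:three}, with both weights of the form~\eqref{eq:old}; this is the case of generalized fully simple maps. In~\cite{ABDKS-sympl} they factored symplectic duality into $x-y$ swaps and showed that it is compatible with logarithmic topological recursion. As an application they proved the recursion for large families of weights and times $s$ in the case $t=0$, extending~\cite{BDKS-KP}; see also~\cite{ABDKS-III}.

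Longer products occur as Schur processes~\cite{OR} and as Alexandrov's nested hypergeometric tau functions~\cite{Ale}. We know of no previous proof of topological recursion for the latter. The closest analogue is the solution of the chain of Hermitian matrices by Eynard and Prats Ferrer~\cite{EP}.

\subsection{Results of the paper}

\subsubsection{Words and their correlators}
Let $X=e^x$ and $J(X)=\sum_{k\in\Z}J_kX^k$. A \emph{potential} is a series $\hat V=\sum_{k\ne0}\hat c_kX^k=V+O(\hbar^2)$ with $\hat c_k\in\C[[\hbar^2]]$. We regard it as a function of $x$ or of $X$, and write $V'=\partial_xV$. Its vertex operator is
\[
\Gamma_{\hat V}=\exp\Bigl(\sum_{k>0}\frac{\hat c_kJ_{-k}}{k\hbar}\Bigr)\exp\Bigl(\sum_{k<0}\frac{\hat c_kJ_{-k}}{k\hbar}\Bigr).
\]
A \emph{word} is a product $G_1\cdots G_N$ of \emph{letters}, each of the form $\Gamma_{\hat V}$ or $\cD_{\hat\psi}$ with its own $\hat V$ or $\hat\psi$. Put $Z=\langle0|G_1\cdots G_N|0\rangle$. For $0\le j\le N$, \emph{slot} $j$ is the position between the \emph{left tail} $G_1\cdots G_j$ and the \emph{right tail} $G_{j+1}\cdots G_N$.

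Let $\bj=(j_1\le\dots\le j_n)$. Insert operators $O_1,\dots,O_n$, in this order, into the slots $j_1,\dots,j_n$, take the vacuum expectation value and divide by $Z$. We denote the corresponding cumulant by $\langle O_1\cdots O_n\rangle^\circ_\bj$. The \emph{mixed differentials} are defined by
\begin{equation}\label{eq:omega}
\omega_\bj=\big\langle J(X_1)\cdots J(X_n)\big\rangle^\circ_\bj\;dx_1\cdots dx_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_\bj .
\end{equation}
We abbreviate $(j,\dots,j)$ to $j^n$. For the word~\eqref{eq:three} we have $\omega^{(g)}_{m,n}=(-1)^n\omega^{(g)}_{0^m3^n}$ in the stable cases.

The \emph{mirror} of a word is obtained by reversing it and replacing each $\hat V(X)$ by $-\hat V(1/X)$. It is the adjoint operator for the form in which $J_k^*=J_{-k}$.

\subsubsection{The chain of spectral curves}
Fix $r>1$ and put $D_+=\{|z|<r\}$, $D_-=\{|z|>1/r\}\cup\{\infty\}$ and $\bA=D_+\cap D_-$. Let $\cA_r$ be the Banach algebra of Laurent series $\sum c_kz^k$ with norm $\sum|c_k|r^{|k|}$. We call a word \emph{small} if the $\hbar$-coefficients of all $\hat\psi$ are holomorphic in a common disk, those of all $\hat V$ lie in $\cA_{r^3}$, and the leading terms $V$ have sufficiently small norm. The threshold does not depend on $g$ or $n$.

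\begin{definition}\label{def:curve}
The \emph{spectral curves} of a small word are the pairs $(x^{[j]},y^{[j]})$, $0\le j\le N$, with $x^{[j]}-\log z$ and $y^{[j]}$ small in $\cA_{r^2}$, that satisfy
\begin{equation}\label{eq:chain}
(x^{[k-1]},y^{[k-1]})=\begin{cases}\bigl(x^{[k]},\;y^{[k]}+V(x^{[k]})\bigr),&G_k=\Gamma_{\hat V},\\ \bigl(x^{[k]}-\psi(y^{[k]}),\;y^{[k]}\bigr),&G_k=\cD_{\hat\psi},\end{cases}
\end{equation}
and the following boundary conditions.
\begin{itemize}
\item The functions $x^{[0]}-\log z$ and $y^{[0]}$ are holomorphic in $D_+$, and $y^{[0]}(0)=0$.
\item The functions $x^{[N]}-\log z$ and $y^{[N]}$ are holomorphic in $D_-$, and $y^{[N]}(\infty)=0$.
\item The scale of $z$ is fixed by $[z^0](x^{[0]}+x^{[N]}-2\log z)=0$.
\end{itemize}
\end{definition}

Each step in~\eqref{eq:chain} preserves $dx\wedge dy$, and the steps of the second kind are symplectic dualities. For the word~\eqref{eq:three} we recover the curve of~\cite{BDKS}, with $X=e^{x^{[1]}}$, $Y=e^{-x^{[2]}}$ and $\Theta=y^{[1]}=y^{[2]}$. Put $X^{[j]}=e^{x^{[j]}}$. We show in Section~\ref{sec:conv} that the spectral curves exist and are unique, and that the series $\omega^{(g)}_\bj$ converge after the substitution $X_i=X^{[j_i]}(z_i)$.

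\subsubsection{Admissible tails}
Let $f(\tau)$ be a function such that $df$ is a rational form in $\vartheta$, where either $\vartheta=\tau$ or $\vartheta=e^\tau$. We call $\vartheta$ the \emph{uniformizing variable}. Let $\vartheta=a_i$ be the simple poles of $df$ that correspond to finite $\tau$, and let $\beta_i$ be the residues. Put
\begin{equation}\label{eq:can}
f^\can=f+\sum_i\beta_i\Bigl(\frac1{\cS(\hbar\partial_\tau/\beta_i)}-1\Bigr)\log(\vartheta-a_i).
\end{equation}
The $\hbar$-coefficients of $(f^\can-f)\,d\tau$ are differentials of rational functions of $\vartheta$ whose only poles are the $a_i$. A letter is \emph{canonical} if
\[
\hat V=V^\can\quad(\text{with }\vartheta=X),\qquad\text{respectively}\qquad \hat\psi=\cS(\hbar\partial_\theta)\,\psi^\can .
\]
For example, the weights~\eqref{eq:old} are canonical, and so are undeformed rational potentials.

\begin{definition}\label{def:adm}
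The right tail of slot $j$ is \emph{admissible} if each letter $G_k$ with $k>j$ satisfies the three conditions below. Here $(x,y)$ and $(\bar x,\bar y)$ are the curves in slots $k$ and $k-1$.
\begin{itemize}
\item[(A1)] The letter is canonical. Its uniformizing variable ($e^x$ for $\Gamma$; $y$ or $e^y$ for $\cD$) extends meromorphically to $D_-$. The last requirement is waived if $\psi$ is linear.
\end{itemize}
By descending induction, (A1) makes $dx^{[k]}$ and $dy^{[k]}$ meromorphic in $D_-$ for $k\ge j$. The other two are generality conditions at the points $q\in D_-$. We state them for $\Gamma_{\hat V}$. For $\cD_{\hat\psi}$ one exchanges $x$ with $y$ and replaces $V$ by $\psi$.
\begin{itemize}
\item[(A2)] If $dx$ has no pole at $q$ and $x(q)$ is a pole of $dV$, then $dx(q)\ne0$ and $dy$ has no pole at $q$.
\item[(A3)] If $dy$ has a pole of order $l\ge2$ at $q$, then $d\bar y$ has a pole of order at least $l$ there.
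\end{itemize}
A left tail is admissible if it becomes an admissible right tail of the mirror word.
\end{definition}

A tail of canonical letters satisfies (A1) automatically in the following two cases.
\begin{itemize}
\item \emph{Rational type.} Each $V$ is rational in $X$ and each $e^\psi$ is rational in $\theta$.
\item \emph{Trigonometric type.} Each $e^V$ is rational in $X$ and each $e^\psi$ is rational in $e^\theta$.
\end{itemize}
In both types we ask less of the letter next to the slot: only $dV$ or $d\psi$ has to be rational in the indicated variable. Proposition~\ref{prop:generic} shows that a generic tail of rational type is admissible.

\subsubsection{The results on the projection property and topological recursion}

\begin{theorem}\label{th:main}
Consider a small word and a slot $j$ whose right tail is admissible. Suppose that either
\begin{itemize}
\item[(i)] the left tail is admissible, or
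\item[(ii)] $j=1$ and $G_1=\Gamma_V$, where $V$ is independent of $\hbar$ and otherwise arbitrary.
\end{itemize}
Put $(x,y)=(x^{[j]},y^{[j]})$. Then $dx$ is rational and the following statements hold.
\begin{enumerate}
\item Every stable mixed differential $\omega^{(g)}_\bj$ is rational in each variable $z_i$ with $j_i=j$. Its poles in $z_i$ lie at the zeros of $dx$, on the diagonals $z_i=z_l$ with $j_l\ne j$, and, if $n=1$, at the logarithmic points.
\item If $dy$ has no poles at the zeros of $dx$, then it does not vanish there, and the differentials $\omega^{(g)}_{j^n}$ satisfy logarithmic topological recursion on $(\C P^1,x,y)$. If $y$ is meromorphic, this is the ordinary topological recursion.
\end{enumerate}
\end{theorem}

In case (ii) the form $dy$ need only be defined in $D_-$. This domain contains all zeros of $dx$, and only the logarithmic points in it are counted.

For the word~\eqref{eq:three} the class of weights in Theorem~\ref{th:main} is the largest possible.

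\begin{theorem}\label{th:class}
Consider~\eqref{eq:three} with $t=(t_1,\dots,t_d)$ and $s=(s_1,\dots,s_e)$, where $d\ge0$ and $e\ge1$.
\begin{enumerate}
\item Let $\psi'$ be any rational function regular at $0$, and let $\hat\psi=\cS(\hbar\partial_\theta)\psi^\can$. For generic small $(t,s)$ the form $dX/X$ is rational, and the stable $\omega^{(g)}_{m,0}$ are rational with poles only at its zeros. They satisfy topological recursion on $(\log X,\Theta)$ unless $e=1$ and $\psi'=\theta^{-1}+O(\theta^{-3})$ at infinity.
\item Conversely, let $\hat\psi$ be any formal series with $\psi(0)=0$. Suppose that for $t=0$, $e\in\{1,2\}$ and generic small $s$, the form $dX/X$ is rational and all $\omega^{(g)}_{1,0}$, $g\ge1$, are rational with poles only at its zeros. Then $\psi'$ is rational and $\hat\psi=\cS(\hbar\partial_\theta)\psi^\can$.
\end{enumerate}
\end{theorem}

In the excepted case $\Theta$ has a pole at a zero of $dX/X$, so the curve is outside the setting of Section~\ref{sec:TR}. Passing to the mirror word gives the same statements for $\omega^{(g)}_{0,n}$, with the same $\hat\psi$. Thus the deformation asked for in~\cite{BDKS} exists and is unique.

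\subsubsection{Methods and scope}
Section~\ref{sec:formal} expresses all mixed differentials through those of the last slot, and Section~\ref{sec:conv} proves convergence. Section~\ref{sec:local} finds a local property that survives the passage through each letter. This one property yields both (L) and (P) in Section~\ref{sec:proj}. Theorem~\ref{th:class} is proved in Section~\ref{sec:ex}.

Several ingredients are borrowed. The conjugation of the operators $\cE$, the separation of positive and negative powers of $z$, and the spaces $\Xi_p$ are used as in~\cite{BDKS}. The extended differentials come from~\cite{BDKS-fs,ABDKS-xy}. Our transport is a version of their linear transformation law in~\cite{ABDKS-sympl}, arranged so as never to divide by $dy$. The deformation~\eqref{eq:can} is the one dictated by~\cite{ABDKS-log,ABDKS-sympl}. The degree count of Section~\ref{sec:local} is modelled on a filtration argument in~\cite{ABDKS-gen}, and the divisibility used at logarithmic singularities is that of~\cite[Lemma~4.1]{BDKS-KP}. The general picture of canonical transformations acting on $W_{1+\infty}$ currents goes back to~\cite{ADKMV}.

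An exponential factor in a weight that is not next to the slot usually creates essential singularities and violates (A1). We make no claim about such words. In particular, we do not recover the part of the statement in~\cite{ABDKS-fs} where the inner weight has such a factor.

\section{Transport formula for mixed differentials: the case of formal series}\label{sec:formal}

In this section the weights are arbitrary formal series. The coefficients of all potentials, in all orders of $\hbar$, are independent formal variables, denoted collectively by $\bc$. A monomial in $\bc$ involves finitely many $J_k$, so $Z=1+O(\bc)$ is well defined. Put $\cR=\C[z^{\pm1}][[\bc]]$.

\subsection{Operator formalism}
Let $E_{k,l}$, $k,l\in\Z+\frac12$, be the normally ordered matrix units of $\widehat{\mathfrak{gl}}(\infty)$. We use the boson--fermion correspondence in the following form~\cite[Section~2.4]{BDKS}:
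\begin{equation}\label{eq:E}
\begin{gathered}
\cE(X,u):=\frac{{:}\exp\bigl(u\hbar\,\cS(u\hbar\partial_x)J(X)\bigr){:}}{u\hbar\,\cS(u\hbar)}=\sum_{p\in\Z}X^p\cE_p(u),\\
\cE_p(u)=\sum_ke^{u\hbar(k-p/2)}E_{k-p,k}+\frac{\delta_{p,0}}{u\hbar\,\cS(u\hbar)}.
\end{gathered}
\end{equation}
Note that $[u^0]\cE(X,u)=J(X)$. Put $\tilde\psi=\cS(\hbar\partial_\theta)^{-1}\hat\psi$ and let $\Psi'=\tilde\psi$. The sum over contents telescopes in each row of $\lambda$, so
\begin{equation}\label{eq:logD}
\log\cD_{\hat\psi}=\hbar^{-1}\sum_k\Psi(\hbar k)E_{k,k}.
\end{equation}
From $\hbar J(X)\Gamma_{\hat V}=\Gamma_{\hat V}(\hbar J(X)+\hat V)$ and from~\eqref{eq:logD} we obtain
\begin{align}
\cE(X,u)\,\Gamma_{\hat V}&=\Gamma_{\hat V}\;e^{u\cS(u\hbar\partial_x)\hat V}\,\cE(X,u),\label{eq:comG}\\
\cE_p(u)\,\cD_{\hat\psi}&=\cD_{\hat\psi}\;\phi_p(\partial_u)\,\cE_p(u),\qquad \phi_p(\theta)=e^{p\,\cS(p\hbar\partial_\theta)\tilde\psi(\theta)}.\label{eq:comD}
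\end{align}

\begin{lemma}
The differentials $\omega_\bj$ have a genus expansion of the form~\eqref{eq:omega}.
\end{lemma}

\begin{proof}
Inserting $e^{\epsilon J_{-k}}$ amounts to adding a letter with potential $k\hbar\epsilon X^k$. So it suffices to show that $\log Z\in\hbar^{-2}\C[[\bc,\hbar^2]]$ for every word. Each coefficient of $Z$ is a polynomial in the Taylor coefficients of the series $\hat\psi$, and we may treat these as formal variables too. By~\eqref{eq:E} and~\eqref{eq:logD}, the word is a product of exponentials of operators $\hbar^{-2}{:}P{:}$, where $P$ is a series in $\hbar^2$ and the $\hbar J_k$. By Wick's theorem $\log Z$ is a sum over connected graphs. Each vertex contributes $\hbar^{-2}$ times a series in $\hbar^2$, and each edge contributes $\hbar^2$. A connected graph with $m$ vertices has at least $m-1$ edges, and the claim follows.
\end{proof}

\subsection{Extended differentials}
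Fix a slot $j$. For nonempty $I\subset\set n$ put
\[
\cT_I=\sum_{k\ge1}\frac1{k!}\sum_{f:\set k\twoheadrightarrow I}\ \prod_{l=1}^k\Bigl(u_{f(l)}\hbar\,\cS(u_{f(l)}\hbar\partial_{\tilde x_l})\frac1{d\tilde x_l}\Bigr)\,\tilde\omega_{j^k}(\tilde X_1,\dots,\tilde X_k)\Big|_{\tilde X_l=X_{f(l)}}.
\]
Here $\tilde\omega_{j^k}=\omega_{j^k}$, except that $d\tilde X_1d\tilde X_2/(\tilde X_1-\tilde X_2)^2$ is subtracted when $k=2$ and $|I|=1$. The remaining diagonal poles are expanded in the region $|X_1|<\dots<|X_n|$.

Wick's theorem and the definition of cumulants show that the normalized expectation of $\prod_i\cE(X_i,u_i)$ in slot $j$ equals $\prod_Ie^{\cT_I}\big/\prod_iu_i\hbar\,\cS(u_i\hbar)$. Hence
\begin{equation}\label{eq:graphs}
\Big\langle\prod_{i=1}^n\cE(X_i,u_i)\Big\rangle^\circ_{j^n}\prod_{i=1}^ndx_i=\prod_{i=1}^n\frac{e^{\cT_{\{i\}}}dx_i}{u_i\hbar\,\cS(u_i\hbar)}\;\sum_{\mathcal G}\prod_{I\in\mathcal G}\bigl(e^{\cT_I}-1\bigr).
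\end{equation}
The sum is over the collections $\mathcal G$ of subsets of size at least $2$ that form a connected hypergraph on $\set n$. Put $y=\omega^{(0)}_j/dx$. We define the \emph{extended differential} $\bW^{[j]}_n$ by writing~\eqref{eq:graphs} as
\begin{equation}\label{eq:defW}
e^{\sum_iu_iy_i}\Bigl(\delta_{n,1}\frac{dx_1}{u_1\hbar}+\bW^{[j]}_n\Bigr).
\end{equation}

\begin{lemma}\label{lem:triang}
The series $\bW^{[j]}_n$ is a power series in $\hbar$, divisible by $\hbar$ if $n=1$, whose coefficients are polynomials in the $u_i$. For $(g,n)\ne(0,1)$ the coefficient of $\hbar^{2g-2+n}$ equals $\omega^{(g)}_{j^n}$ plus finitely many terms of positive degree in the $u_i$. These terms involve only the $\omega^{(g')}_{j^{n'}}$ with $2g'-2+n'<2g-2+n$.
\end{lemma}

\begin{proof}
Expand all exponentials. For $n\ge2$ connectedness puts each $u_i$ in the numerator at least once. For $n=1$ the only term with a negative power of $u_1$ is the one removed in~\eqref{eq:defW}. The form $\omega^{(0)}_j$ enters only through the factors $u_i(\cS(u_i\hbar\partial_{x_i})-1)y_i$, which raise the degrees in both $u$ and $\hbar$.

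Apart from these factors, a term is a product of derivatives of differentials $\omega^{(g_a)}_{j^{k_a}}$ with $2g_a-2+k_a\ge0$. Its degree in $\hbar$ is $\sum_a(2g_a-2+k_a)$ plus its total degree in the $u_i$. If the latter is zero, each variable occurs exactly once, and connectedness leaves a single differential.
\end{proof}

\subsection{Formulation of the transport formula}
Given a pair $(x,y)$ of functions of $z$, a \emph{symbol} is an expression $W=\sum w_{ab}v^au^b$ whose coefficients are $1$-forms. It may be a power series in $\hbar$, polynomial in $v$ and $u$ in each order. For a similar expression $F$ whose coefficients are functions, put
\[
\nabla F=dF+(v\,dx+u\,dy)F=e^{-vx-uy}\,d\bigl(e^{vx+uy}F\bigr).
\]
We write $W_1\sim W_2$ if $W_1-W_2=\nabla F$ for some $F$. Define
\begin{equation}\label{eq:Pi}
\Pi_x(w\,v^au^b)=u^b\,e^{-uy}\Bigl(-d\frac1{dx}\Bigr)^a\bigl(e^{uy}w\bigr).
\end{equation}
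Direct substitution gives $\Pi_x\nabla F=0$, and the identity $vw=\nabla(w/dx)+\Pi_x(vw)$ gives $\Pi_xW\sim W$. Thus $\Pi_xW$ is the unique symbol equivalent to $W$ that does not contain $v$. Exchanging $(x,v)$ with $(y,u)$ defines $\Pi_y$, which is needed only in Section~\ref{sec:loop}.

Now let a letter send $(x,y)$ to $(\bar x,\bar y)$ as in~\eqref{eq:chain}. For $\Gamma_{\hat V}$ we put
\begin{equation}\label{eq:TG}
\begin{gathered}
K=e^{u\cS(u\hbar\partial_x)\hat V-uV},\qquad T(w\,v^au^b)=w\,u^b\,(\partial_x+v+uV')^aK,\\
\bT W=TW+\delta_{n,1}\frac{K-1}{u\hbar}\,dx .
\end{gathered}
\end{equation}
For $\cD_{\hat\psi}$ we put
\begin{equation}\label{eq:TD}
\begin{gathered}
K=e^{-v\cS(v\hbar\partial_y)\tilde\psi(y)+v\psi(y)},\qquad T(w\,v^au^b)=w\,v^a\,(\partial_y+u-v\psi'(y))^bK,\\
\bT W=TW-\delta_{n,1}\frac{K-1}{v\hbar}\,dy .
\end{gathered}
\end{equation}
Here $n$ is the number of points in the correlator under consideration. We call $\bT$ the \emph{transport}. The two sets of formulas are exchanged by the symmetry
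\begin{equation}\label{eq:sym}
x\leftrightarrow y,\qquad v\leftrightarrow u,\qquad \hat V\leftrightarrow-\tilde\psi,\qquad W\leftrightarrow-W .
\end{equation}

For a function $A$ of two variables put $(A,W)=\sum(\partial_x^a\partial_y^bA)(x(z),y(z))\,w_{ab}$. For both kinds of letters, the definition of $T$ says that
\begin{equation}\label{eq:pair}
e^{v\bar x+u\bar y}\,TW=\bigl(e^{v\bar x+u\bar y}K,\;W\bigr),
\end{equation}
where $\bar x$ and $\bar y$ on the right are viewed as functions of $x$ and $y$. Since $(A,\nabla F)=d(A,F)$, we get $T\nabla=\bar\nabla T$, where $\bar\nabla$ refers to $(\bar x,\bar y)$. So the transport preserves equivalence.

Take any $\xi\in\cR$ with $\xi=O(\bc)$. Put $x^{[N]}=\log z+\xi$ and $y^{[N]}=\omega^{(0)}_N/dx^{[N]}$, and define the other pairs by~\eqref{eq:chain}. All $y^{[k]}$ are $O(\bc)$, so this makes sense in $\cR$. Let $W_\bj$ be obtained from $\bW^{[N]}_n$ by transporting the $i$-th variable through $G_N,G_{N-1},\dots,G_{j_i+1}$, for each $i$. Let $\Pi$ denote $\Pi_x$ applied in every variable, with respect to the pair of its slot. Operations in different variables commute.

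\begin{theorem}\label{th:transport}
After the substitution $X_i=X^{[j_i]}(z_i)$ we have
\begin{gather}
\omega^{(0)}_j=y^{[j]}dx^{[j]},\label{eq:t01}\\
\omega^{(g)}_\bj=[\hbar^{2g-2+n}]\;\Pi W_\bj\big|_{u_1=\dots=u_n=0},\qquad(g,n)\ne(0,1),\label{eq:tgn}\\
\bW^{[j]}_n=\Pi W_{j^n}.\label{eq:tW}
\end{gather}
\end{theorem}

\subsection{Proof of the transport formula}
Let $\oint$ be the coefficient of $\prod dz_i/z_i$, with diagonal poles expanded in $|z_1|<\dots<|z_n|$. It vanishes on exact forms, and therefore it is invariant under substitutions $X_i=z_i+O(\bc)$. Let $x_i,y_i$ be the functions of slot $j_i$ evaluated at $z_i$. We claim that for all integers $p_i$
\begin{equation}\label{eq:modes}
\Big\langle\prod_i\cE_{p_i}(u_i)\Big\rangle^\circ_\bj=\oint e^{\sum_i(-p_ix_i+u_iy_i)}\Bigl(\delta_{n,1}\frac{dx_1}{u_1\hbar}+W_\bj\big|_{v_i=-p_i}\Bigr).
\end{equation}

For $\bj=N^n$ this is~\eqref{eq:defW}. Otherwise let $i$ be the largest index with $j_i<N$. We commute the $i$-th operator through $G_{j_i+1}$ and assume by induction that~\eqref{eq:modes} holds with $j_i+1$ in place of $j_i$. Cumulants are linear in each inserted operator. We drop the index $i$, and we write $(x,y)$ and $W$ for the pair and the symbol in slot $j_i+1$. The part of the integrand that contains $W$ is $(A,W)$ with $A=e^{-px+uy}$.

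Let the letter be $\Gamma_{\hat V}$. By~\eqref{eq:comG}, $\cE_p$ turns into $\sum_kf_k\cE_{p-k}$, where $\sum_kf_kX^k=e^{u\cS(u\hbar\partial_x)\hat V}$. This replaces $A$ by $e^{-px+u\bar y}K$ in both parts of the integrand. By~\eqref{eq:pair} the result is~\eqref{eq:modes} with the symbol $\bT W$.

Let the letter be $\cD_{\hat\psi}$. By~\eqref{eq:comD}, $A$ is replaced by
\[
\phi_p(\partial_u)A=\phi_p(y)A=e^{-p\bar x+uy}K\big|_{v=-p}.
\]
By~\eqref{eq:pair} this turns $W$ into $TW$. It remains to treat the extra term for $n=1$. If $p\ne0$, then $\oint A\,dx/u=\oint A\,dy/p$, because $dA$ is exact. Applying $\phi_p(\partial_u)$ and using the same identity for $(\bar x,y)$, we get
\[
\oint e^{-p\bar x+uy}\,K\big|_{v=-p}\,\frac{dy}{p\hbar}=\oint e^{-p\bar x+uy}\Bigl(\frac{d\bar x}{u\hbar}-\frac{K-1}{v\hbar}\,dy\Bigr)\Big|_{v=-p},
\]
as required. If $p=0$, then $\phi_0=1$, and the old and new integrands differ by a form $f(y)\,dy$, which is exact. This proves~\eqref{eq:modes}.

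Replacing $W_\bj$ by $\Pi W_\bj$ does not change the integral. The new symbol contains no $v_i$, so~\eqref{eq:modes} becomes the equality of the coefficients of $\prod X_i^{p_i}dx_i$ in
\[
\Big\langle\prod_i\cE(X_i,u_i)\Big\rangle^\circ_\bj\prod_idx_i=e^{\sum_iu_iy_i}\Bigl(\delta_{n,1}\frac{dx_1}{u_1\hbar}+\Pi W_\bj\Bigr).
\]
Take the coefficient of $u_1^0\cdots u_n^0$. For $n=1$ the symbol $W_\bj$ is divisible by $\hbar$, so we obtain~\eqref{eq:t01} and~\eqref{eq:tgn}. Comparison with~\eqref{eq:defW} then gives~\eqref{eq:tW}.\qed

\section{The spectral curves and convergence}\label{sec:conv}

\subsection{Existence of the spectral curves}

\begin{proposition}\label{prop:curve}
The spectral curves of a small word exist, are unique, and depend holomorphically on the potentials and on any holomorphic parameters in the weights. Their Taylor series in $\bc$ form one of the chains to which Theorem~\ref{th:transport} applies.
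\end{proposition}

\begin{proof}
The unknowns are $\xi=x^{[N]}-\log z$ and $\eta=y^{[N]}$. They lie in the subspaces of $\cA_{r^2}$ spanned by nonpositive and by negative powers of $z$, respectively. For $\|f\|<\log r$ we have $\|z^ke^{kf}\|\le r^{3|k|}$ in $\cA_{r^2}$. So $(V,f)\mapsto V|_{X=ze^f}$ is a holomorphic map with values in $\cA_{r^2}$, and so is $f\mapsto\psi(f)$ for small $f$. Thus~\eqref{eq:chain} expresses all pairs holomorphically through $\xi$, $\eta$ and the potentials.

Let $\pi_-$ be the projection onto negative powers, and consider the equations
\begin{equation}\label{eq:RH}
\pi_-(x^{[0]}-\log z)=0,\qquad[z^0](x^{[0]}+x^{[N]}-2\log z)=0,\qquad\pi_-y^{[0]}=0 .
\end{equation}
For zero potentials they are solved by $\xi=\eta=0$. Their linearization at this point is
\[
(\xi,\eta)\mapsto\Bigl(\pi_-\xi-\eta\sum\psi'(0),\ \ 2[z^0]\xi,\ \ \eta\Bigr),
\]
which is invertible. The implicit function theorem gives a unique small solution, and it is holomorphic. The period $\oint y\,dx$ is preserved by~\eqref{eq:chain}, since $V\,dx$ and $y\,d\psi(y)$ are exact on $\bA$. It vanishes in slot $N$, hence in slot $0$. This means that $y^{[0]}(0)=0$.

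For the last assertion write $\omega^{(0)}_N=\eta^*(X)\,dx$. The series $\eta^*$ is $O(\bc)$ and contains only negative powers of $X$, because $J_k|0\rangle=0$ for $k>0$. Put $\eta=\eta^*(ze^\xi)$ and solve the first two equations in~\eqref{eq:RH} for $\xi$, order by order in $\bc$. Theorem~\ref{th:transport} applies to the resulting chain. By~\eqref{eq:t01} the function $y^{[0]}$ contains only positive powers of $X^{[0]}$, hence only positive powers of $z$. So the third equation holds too. The formal solution of~\eqref{eq:RH} is unique, and therefore this chain is the Taylor series of the analytic solution.
\end{proof}

We fix the smallness threshold so that all $dx^{[j]}$ have no zeros in $\bA$, $dx^{[0]}$ has none in $D_+$, and $dx^{[N]}$ has none in $D_-$. We also require that the $y^{[j]}$ map $\bA$ into the disk where the $\hat\psi$ are holomorphic.

By uniqueness, passing to the mirror word has the effect
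\begin{equation}\label{eq:mirror}
j\mapsto N-j,\qquad z\mapsto1/z,\qquad(x,y)\mapsto(-x,y),\qquad\omega_\bj\mapsto(-1)^n\omega_\bj .
\end{equation}

\subsection{Splitting of poles and convergence}
Let the leading terms of the potentials vary in the small ball fixed above, and let their other $\hbar$-coefficients vary freely in $\cA_{r^3}$, with zero constant term. We say that a series in $\bc$ \emph{converges} if it is the Taylor series of a holomorphic function of these parameters. Each series below involves only finitely many $\hbar$-coefficients. Its sum is unique, because Laurent polynomials are dense in $\cA_{r^3}$.

\begin{proposition}\label{prop:conv}
For a small word the following statements hold.
\begin{enumerate}
\item We have $\omega^{(0)}_{j_1j_2}=B$ for all $j_1\le j_2$.
\item Each stable $\omega^{(g)}_{N^n}$ converges to a holomorphic form on $D_-^n$.
\item Each stable $\omega^{(g)}_\bj$ converges on $\{|z_1|<\dots<|z_n|\}\subset\bA^n$. It extends meromorphically to $\bA^n$, is symmetric in the variables of each slot, and has poles only on the diagonals $z_i=z_l$ with $j_i\ne j_l$.
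\end{enumerate}
Equations~\eqref{eq:t01}--\eqref{eq:tW} hold as identities of meromorphic forms on $\bA^n$.
\end{proposition}

\begin{proof}
On symbols free of $u$ and $v$, the operator $T$ is the identity modulo $\hbar^2$. Hence Lemma~\ref{lem:triang} and~\eqref{eq:tgn} show that all $\omega^{(0)}_{j_1j_2}$ coincide. They also show that in the stable cases
\begin{equation}\label{eq:split}
\omega^{(g)}_{0N^{n-1}}-\omega^{(g)}_{N^n}=Q,
\end{equation}
where $Q$ is a finite expression in the letters, the spectral curves, and the $\omega^{(g')}_{N^{n'}}$ with $2g'-2+n'<2g-2+n$. Its only denominators are powers of $dx^{[0]}$ and $dx^{[N]}$.

Expand forms in the basis $z_1^k\,dz_1/z_1$. The form $\omega^{(g)}_{0N^{n-1}}$ contains only terms with $k>0$, because $\langle0|J_{-l}=0$ for $l>0$. The same holds for $B$. Likewise, the stable $\omega^{(g)}_{N^n}$ and the form $\omega^{(0)}_{N^2}-dX_1dX_2/(X_1-X_2)^2$ contain only terms with $k<0$. So does $dX_1dX_2/(X_1-X_2)^2-B$, since $1/X^{[N]}$ is a coordinate at infinity. Thus $\omega^{(0)}_{0N}-B=\omega^{(0)}_{N^2}-B$ has no terms of either sign. This proves (1).

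We prove (2) by induction on $2g-2+n$. We have set $u_2=\dots=u_n=0$ in $Q$. So in every term each $z_i$ with $i\ge2$ is an argument of exactly one differential, which also has $z_1$ as an argument. Hence $Q$ converges and is holomorphic for $z_1\in\bA$ and $|z_i|>|z_1|$. By~\eqref{eq:split}, $-\omega^{(g)}_{N^n}$ is the part of the Laurent expansion of $Q$ with $k<0$. This part is a Cauchy integral over a circle of radius close to $1/r$. It is therefore holomorphic on $D_-^n$ and in the parameters.

Now~\eqref{eq:graphs} and~\eqref{eq:tgn} show that every $\omega^{(g)}_\bj$ converges on the ordered domain and extends to $\bA^n$ with poles only on diagonals. The commutator of two currents is a scalar. So a stable $\omega^{(g)}_\bj$ is symmetric in the variables of one slot as a Laurent series in the $X_i$, and hence also as a Laurent series in the $z_i$. The latter series then converges for every ordering of the moduli of these variables. The domain of convergence of a Laurent series is logarithmically convex, so it meets the diagonals between these variables. Hence there is no pole along them. This proves (3), and the last assertion follows by comparing Taylor series.
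\end{proof}

\section{Local analysis and loop equations}\label{sec:local}

\subsection{Tame symbols}
Fix a point $q$ with a local coordinate $\zeta$ vanishing at $q$. In this section $dx$, $dy$ and the coefficients of symbols are meromorphic germs at $q$. For a function $f$ let $\nu(f)$ be its order of vanishing, and put $\nu(f\,d\zeta/\zeta)=\nu(f)$. Thus $\nu(df)\ge\nu(f)$, and a form $w$ is holomorphic exactly when $\nu(w)\ge1$. Define
\[
\rho=\min(\nu(dx),0),\qquad\sigma=\min(\nu(dy),0),\qquad\deg(w\,v^au^b)=\nu(w)-a\rho-b\sigma .
\]
The same formula is used when $w$ is a function. The degree of a sum is the least degree of its terms, in all orders of $\hbar$. A symbol is \emph{positive} if its degree is at least $1$. Symbols with holomorphic coefficients are positive, and the converse holds if $\rho=\sigma=0$.

For $n=1$ one more term is needed. Consider the odd power series
\[
h(\tau)=\frac1{\tau\cS(\tau)}-\frac1\tau .
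\]
If $\min(\nu(dx),\nu(dy))\ne0$, put $\Delta=0$. Otherwise at least one of the residues $\alpha=\res_qdx$ and $\beta=\res_qdy$ is nonzero, and we put
\begin{equation}\label{eq:Delta}
\Delta=h\Bigl(\frac{u\hbar}\alpha\Bigr)\frac{d\zeta}\zeta\quad\text{if }\alpha\ne0,\qquad\quad\Delta=-h\Bigl(\frac{v\hbar}\beta\Bigr)\frac{d\zeta}\zeta\quad\text{if }\beta\ne0 .
\end{equation}
When both residues are nonzero, the two choices are equivalent up to a holomorphic symbol. Indeed, $h(u\hbar/\alpha)+h(v\hbar/\beta)$ is divisible by $\alpha v+\beta u$ since $h$ is odd, and $\nabla1-(\alpha v+\beta u)\,d\zeta/\zeta$ is holomorphic.

\begin{definition}
A symbol $W$ is \emph{tame} at $q$ if $W-\delta_{n,1}\Delta$ is equivalent to a positive symbol.
\end{definition}

This notion is invariant under the symmetry~\eqref{eq:sym}.

\begin{proposition}\label{prop:tame}
Let a letter satisfy \textup{(A1)--(A3)} and let $q\in D_-$. If $W$ is tame at $q$ for $(x,y)$, then $\bT W$ is tame at $q$ for $(\bar x,\bar y)$.
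\end{proposition}

By~\eqref{eq:sym} it is enough to treat $\Gamma_{\hat V}$. The proof below uses only local properties of $\hat V$, which $-\tilde\psi$ shares. We have $\bar x=x$ and $\bar y=y+V(x)$, and bars mark the objects attached to the new pair. The transport preserves equivalence, so we may assume that $W=\delta_{n,1}\Delta+W_+$ with $W_+$ positive. The next four lemmas cover all cases.

\begin{lemma}\label{lem:regular}
Proposition~\ref{prop:tame} holds if $dx$ has no pole at $q$ and $dV$ has no pole at $x(q)$.
\end{lemma}

\begin{proof}
Here $\rho=0$, $\bar\sigma=\sigma$ and $\bar\Delta=\Delta$. The functions $K$, $V'$ and all their $x$-derivatives are holomorphic at $q$, and $K=1$ at $u=0$. Hence $T(wv^au^b)-wv^au^b$ is a sum of terms $fw\,v^{a'}u^{b'}$ with $f$ holomorphic and $b'>b$. So $TW_+$ is positive. The term $(K-1)\,dx/u\hbar$ is holomorphic.

If $\Delta\ne0$, then $d\bar y$ has a simple pole. Then $T\Delta-\Delta=uF\,d\bar y$, where $F$ has holomorphic coefficients. This is equivalent to the holomorphic symbol $-dF-vF\,dx$.
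\end{proof}

\begin{lemma}\label{lem:infinity}
Proposition~\ref{prop:tame} holds if $dx$ has a pole at $q$.
\end{lemma}

\begin{proof}
Here $\nu(dx)=\rho$, so $\partial_x$ raises $\nu$ by at least $-\rho$. By (A3) we have $\bar\sigma\le\sigma$. Thus $W_+$ remains positive for the new degree, which we use from now on. Since $dV=d\bar y-dy$, we have $\nu(dV)\ge\bar\sigma$, and so $\nu(\partial_x^kV)\ge\bar\sigma-k\rho$ for $k\ge1$. We claim that
\begin{equation}\label{eq:Kdeg}
\deg(K-1)\ge1-\rho-\bar\sigma .
\end{equation}
The right side is positive, so it suffices to check this bound for $\log K$. Its terms are of two kinds.

The first kind is $u^{2l+1}\partial_x^{2l}V$ with $l\ge1$. Its degree is at least $-2l(\rho+\bar\sigma)$, which suffices if $\rho+\bar\sigma<0$. If $\rho=\bar\sigma=0$, then $V'$ is holomorphic and $dx$ has a simple pole. In that case all higher derivatives of $V$ vanish at $q$, which again suffices.

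The second kind is $u^{2l+1}\partial_x^{2l}(\hat V-V)$ with $l\ge0$. By (A1) the uniformizing variable is meromorphic at $q$. Its value there is none of the points $a_i$ of~\eqref{eq:can}, since $dx$ has a pole. So $(\hat V-V)\,dx$ is holomorphic at $q$, that is, $\nu(\hat V-V)\ge1-\rho$. This proves~\eqref{eq:Kdeg}.

Each of $\partial_x$, $v$ and $uV'$ raises the degree by at least $-\rho=\deg v$. Hence $TW_+$ is positive. Since $\deg(dx/u)=\rho+\bar\sigma$, the term $(K-1)\,dx/u\hbar$ is positive as well.

If $\Delta=0$, then $\rho<0$ or $\sigma<0$, and so $\bar\Delta=0$. Otherwise $\rho=\sigma=0$, and we use the first formula in~\eqref{eq:Delta}. Then $T\Delta=K\Delta$ differs from $\Delta$ by a positive symbol. If $\bar\sigma=0$, then $\bar\Delta=\Delta$. If $\bar\sigma<0$, then $\bar\Delta=0$, and $\Delta$ is positive because it is divisible by $u$.
\end{proof}

In the remaining cases $dx$ has no pole at $q$ and $x(q)$ is a pole of $dV$. By (A2) we can take $\zeta=x-x(q)$, and $y$ is holomorphic at $q$. Thus $\Delta=0$ and $W$ has holomorphic coefficients. After replacing $W$ by $\Pi_xW$ we may assume in addition that it does not contain $v$. Then
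\begin{equation}\label{eq:hit}
\bT W=KW+\delta_{n,1}\frac{K-1}{u\hbar}\,d\zeta .
\end{equation}

\begin{lemma}\label{lem:pole}
Proposition~\ref{prop:tame} holds if $dV$ has a pole of order $k+1\ge2$ at $x(q)$.
\end{lemma}

\begin{proof}
Here $\bar\Delta=0$, the new degree of $u$ is $k$, and $\hat V-V$ is holomorphic. The terms $u^{2l+1}\partial_x^{2l}V$, $l\ge1$, of $\log K$ have degree $2l(k-1)$. The other terms have degree at least $k$. Therefore $KW$ is positive. If $k\ge2$, then $\deg(K-1)\ge k$, and the second summand of~\eqref{eq:hit} is positive too.

Let $k=1$. The second summand has nonnegative degree, and its coefficient of $u^0$ is holomorphic. So modulo positive symbols it is a combination of the symbols $\mu_b=u^b\zeta^{-b}\,d\zeta/\zeta$ with $b\ge1$. Write $d\bar y=(c\,\zeta^{-2}+\cdots)\,d\zeta$, where $c\ne0$. For $b\ge0$ we have
\[
\bar\nabla(u^b\zeta^{-b})=-b\,\mu_b+c\,\mu_{b+1}+(\text{a positive symbol}).
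\]
By induction, starting from $b=0$, each $\mu_{b+1}$ is equivalent to a positive symbol.
\end{proof}

\begin{lemma}\label{lem:log}
Proposition~\ref{prop:tame} holds if $dV$ has a simple pole at $x(q)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the residue, and put $m=\beta u$ and $\varepsilon=\hbar/\beta$. By~\eqref{eq:can} we have $K=K_0K_1$, where $K_1$ is holomorphic, $K_1=1$ at $u=0$, and
\[
K_0=\exp\Bigl(m\Bigl(\frac{\cS(m\varepsilon\partial_\zeta)}{\cS(\varepsilon\partial_\zeta)}-1\Bigr)\log\zeta\Bigr)=\sum_{l\ge0}e_l(m)\Bigl(\frac\varepsilon\zeta\Bigr)^l
\]
with polynomials $e_l$. For an integer $m\ge0$ we have $K_0=\prod_{i=1}^m\bigl(1+(i-\frac{m+1}2)\varepsilon/\zeta\bigr)$. Hence $e_l(m)$ is divisible by $m(m-1)\cdots(m-l+1)$.

For $k\ge0$ we have
\[
\bar\nabla(\zeta^{-k})=(m-k)\,\zeta^{-k-1}d\zeta+O(\zeta^{-k})\,d\zeta,
\]
and $\bar\nabla$ commutes with multiplication by $u$ and $v$. Consider a symbol that has a pole of order at most $k+1$ and is divisible by $(m-k)P(m)$ for some polynomial $P$. By the last formula it is equivalent to a symbol that has a pole of order at most $k$ and is divisible by $P(m)$.

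Rewrite~\eqref{eq:hit} as
\[
\bT W=K_0\Bigl(K_1W+\delta_{n,1}\frac{K_1-1}{u\hbar}\,d\zeta\Bigr)+\delta_{n,1}\frac{K_0-1}{m\varepsilon}\,d\zeta .
\]
The bracket is holomorphic. Applying the reduction with $k=l-1,\dots,0$ to the $l$-th term of $K_0$, we see that the first summand is equivalent to a holomorphic symbol. In the second summand the factor $m$ has been divided out, so the reduction stops at a simple pole. The case $k=0$ removes the part of the residue divisible by $u$. Thus, up to equivalence and a holomorphic symbol, $(K_0-1)\,d\zeta/m\varepsilon$ equals $f(v)\,d\zeta/\zeta$ for some series $f$.

To find $f$, apply the functional $U\mapsto\res_qe^{v\zeta}\,U|_{u=0}$. It vanishes on holomorphic symbols and on the image of $\bar\nabla$. At $u=0$ we have $(K_0-1)/m\varepsilon=h(\varepsilon\partial_\zeta)\zeta^{-1}$. Integration by parts gives
\[
f(v)=\res_q\,e^{v\zeta}\,h(\varepsilon\partial_\zeta)\zeta^{-1}\,d\zeta=h(-\varepsilon v)=-h(v\hbar/\beta).
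\]
Hence $f(v)\,d\zeta/\zeta=\bar\Delta$. This proves the lemma, and with it Proposition~\ref{prop:tame}.
\end{proof}

\subsection{Possible poles and loop equations}\label{sec:loop}

\begin{lemma}\label{lem:read}
Let $W$ be tame at $q$, and put $\omega=\Pi_xW|_{u=0}$.
\begin{enumerate}
\item Let $q$ not be a zero of $dx$. Then $\omega$ is holomorphic at $q$, unless $n=1$ and $q$ is logarithmic. In that case $\omega$ has the same principal part as
\[
\frac\beta\hbar\Bigl(\frac1{\cS(\hbar\partial_x/\beta)}-1\Bigr)\log\bigl(x-x(q)\bigr)\,dx .
\]
\item Let $q$ be a zero of $dx$ and not a pole of $dy$. Then $[u^k]\,e^{uy}\,\Pi_xW\in\Xi_q$ for all $k$. If $dy(q)\ne0$, then the form $\sum_{k\ge0}(-d\frac1{dy})^k[u^k]\,\Pi_xW$ is holomorphic at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $W=\delta_{n,1}\Delta+\sum w_{ab}v^au^b$, where the sum is positive. By~\eqref{eq:Pi} this sum contributes $\sum_a(-d\frac1{dx})^aw_{a0}$ to $\omega$.

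Suppose that $dx$ has a pole. Then the $a$-th term has $\nu\ge\nu(w_{a0})-a\rho\ge1$. Moreover, $\Delta$ is zero or is given by the first formula in~\eqref{eq:Delta}, so it vanishes at $u=0$.

Suppose that $dx$ is holomorphic and nonzero. Then the $w_{a0}$ are holomorphic, and $d\frac1{dx}$ preserves this property. Here $\Delta\ne0$ exactly when $q$ is logarithmic. In that case, with $\zeta=x-x(q)$, it contributes $h(\hbar\partial_x/\beta)\zeta^{-1}dx$. This proves (1).

In (2) we have $\Delta=0$, and all $w_{ab}$ are holomorphic. The first claim is immediate from~\eqref{eq:Pi}. The form in the second claim is $\Pi_y\Pi_xW|_{v=0}=\Pi_yW|_{v=0}$. It is holomorphic because $y$ is a local coordinate.
\end{proof}

\section{Projection property and topological recursion}\label{sec:proj}

\subsection{Projection property}
We first check that the transport starts from a tame symbol.

\begin{lemma}\label{lem:start}
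Let the right tail of slot $j$ be admissible, let $j_i=j$, and let $q\in D_-$. Apply $\Pi_x$ to $W_\bj$ in all variables $z_l$ with $l\ne i$, set $u_l=0$, and fix these $z_l$ at distinct points of $\bA\setminus\{q\}$. The resulting symbol in $z_i$ extends meromorphically to $D_-$ and is tame at $q$.
\end{lemma}

\begin{proof}
Operations in different variables commute, so we may perform those in the $z_l$ first. By Proposition~\ref{prop:tame}, it then suffices to show that $\bW^{[N]}_n-\delta_{n,1}\Delta$ is holomorphic near $z_i=q$, away from the diagonals.

For $q\ne\infty$ we have $\Delta=0$ and $x^{[N]}$ is a local coordinate. The claim then follows from~\eqref{eq:graphs} and Proposition~\ref{prop:conv}.

At $q=\infty$ the form $dx^{[N]}$ has a simple pole with residue $-1$, and $y^{[N]}$ vanishes. Each $\cT_I$ with $i\in I$ is obtained from holomorphic forms by dividing by $dx^{[N]}$ and differentiating in $x^{[N]}$. So it vanishes at $z_i=\infty$. For $n\ge2$ every term of~\eqref{eq:graphs} contains a factor $e^{\cT_I}-1$ with $i\in I$, which cancels the pole of $dx_i$. For $n=1$ we find that $\bW^{[N]}_1$ equals $h(u\hbar)\,dx^{[N]}$ plus a holomorphic symbol. Since $h$ is odd, this agrees with~\eqref{eq:Delta}.
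\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(1)}]
By~\eqref{eq:tgn} and Lemmas~\ref{lem:start} and~\ref{lem:read}(1), the form $\omega^{(g)}_\bj$ extends meromorphically in $z_i$ to $D_-$. Its poles there lie at the zeros of $dx$, at the points $z_l$, and, for $n=1$, at the logarithmic points. At the logarithmic points the principal parts are given by~\eqref{eq:logpole}. By Proposition~\ref{prop:conv}(3) there is no pole at $z_l$ when $j_l=j$.

In case (i) we apply the same argument to the mirror word. By~\eqref{eq:mirror} it gives the same conclusions in $D_+$.

In case (ii), moving a current through $G_1$ changes it by the scalar $V/\hbar$. This does not affect the stable differentials, so we may replace slot $1$ by slot $0$. The left tail of slot $0$ is empty, hence admissible. In $D_+$ the form $dx^{[0]}=dx$ has no zeros and $y^{[0]}$ is holomorphic. So the only possible poles in $D_+$ are the diagonal ones.

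In both cases $dx$ and $\omega^{(g)}_\bj$ are meromorphic on $D_+\cup D_-=\C P^1$, hence rational.
\end{proof}

\subsection{Topological recursion}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(2)}]
The unstable differentials are $y\,dx$ and $B$, by~\eqref{eq:t01} and Proposition~\ref{prop:conv}(1). For stable $(g,n)$, formula~\eqref{eq:tgn} has finitely many terms. So the orders of the poles of $\omega^{(g)}_{j^n}$ in $z_1$ are bounded independently of the other variables. As a form in $z_1$ it therefore lies in a fixed finite-dimensional space $L$ of rational forms. By symmetry it lies in $L^{\otimes n}$, so it is rational. Property (P) was established in the proof of part (1).

Let $p\in D_-$ be a zero of $dx$. Suppose that $dx^{[k]}$ or $dy^{[k]}$ has a pole at $p$ for some $k>j$. By~\eqref{eq:chain} and (A2), the same is then true for $k-1$, and eventually for $j$. This contradicts the hypothesis. So none of these forms has a pole at $p$. In particular $p\ne\infty$, and every step of the tail is given near $p$ by a local biholomorphism of the $(x,y)$-plane. Since $dx^{[N]}(p)\ne0$, the map $(x,y)$ is an immersion at $p$. Hence $dy(p)\ne0$.

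Put $\mathcal W=\bW^{[j]}_n|_{u_2=\dots=u_n=0}$, and write $z=z_1$ and $u=u_1$. Both sides of~\eqref{eq:tW} extend meromorphically in $z$ to $D_-$. By Lemma~\ref{lem:start}, $\mathcal W=\Pi_xW$ for a symbol $W$ that is tame at $p$. Lemma~\ref{lem:read}(2) now gives
\[
[u^k]\,e^{uy}\Bigl(\delta_{n,1}\frac{dx}{u\hbar}+\mathcal W\Bigr)\in\Xi_p,\qquad k\ge0 .
\]
By~\eqref{eq:graphs}, for $k=0$ this is the generating series of the first forms in (L). For $k=1$ it is $\hbar/2$ times the generating series of the second forms, up to a constant multiple of $dx$. This proves (L). The same lemma shows that
\begin{equation}\label{eq:gen}
\sum_{k\ge0}\Bigl(-d\frac1{dy}\Bigr)^k[u^k]\,\mathcal W\quad\text{is holomorphic at }z=p .
\end{equation}
By Lemma~\ref{lem:triang}, this determines the principal part of $\omega^{(g)}_{j^n}$ at $p$ from the differentials with smaller $2g-2+n$, whatever the order of the zero.

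In case (ii) all zeros of $dx$ lie in $D_-$. In case (i) the zeros in $D_+$ are treated by passing to the mirror word, since (L) and~\eqref{eq:gen} are invariant under~\eqref{eq:mirror}.
\end{proof}

\subsection{The generality conditions}
Give each letter $G_k$ of a word its own parameter $\epsilon_k$. Replace $V=\sum c_lX^l$ by $\sum\epsilon_k^{|l|}c_lX^l$, or $\psi(\theta)$ by $\psi(\epsilon_k\theta)$. This preserves the rational type of a tail, provided that we again take the canonical deformations. Let $U$ be the polydisk given by $|\epsilon_k|<2$ for the letters $\cD$ and $|\epsilon_k|<\epsilon_0$ for the letters $\Gamma$. We choose $\epsilon_0$ so that the word is small throughout $U$.

\begin{proposition}\label{prop:generic}
A tail of rational type is admissible on an open dense subset of $U$.
\end{proposition}

\begin{proof}
Consider the right tail of slot $j$. For $k>j$, call a point of $D_-$ \emph{marked} in slot $k$ if it is a zero or pole of $X^{[k]}$ or a pole of $y^{[k]}$. For $k=N,\dots,j$ we construct connected open dense sets $U_k\subset U$ with three properties.
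\begin{itemize}
\item[(a)] The letters $G_{k+1},\dots,G_N$ satisfy (A2) and (A3) on $U_k$.
\item[(b)] The set $U_k$ contains a point with $\epsilon_1=\dots=\epsilon_k=0$.
\item[(c)] If $k>j$, then locally on $U_k$ the marked points move holomorphically without colliding, and the orders of the zeros and poles that define them are constant.
\end{itemize}
Start with $U_N=U$. Given $U_k$ with $k>j$, let $\vartheta$ be the uniformizing variable of $G_k$, that is, $X^{[k]}$ or $y^{[k]}$. The \emph{singular values} of the letter are the poles of $dV$ in $\C^*$, respectively the poles of $d\psi$ in $\C$. To obtain $U_{k-1}$, remove from $U_k\setminus\{\epsilon_k=0\}$ the parameters for which one of the following happens.
\begin{itemize}
\item The function $\vartheta$ takes a singular value at a critical point or at a marked point.
\item The letter is $\Gamma$, and at some marked point $dy^{[k]}$ and $dV(x^{[k]})$ have poles of the same order $l\ge2$ whose leading terms cancel.
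\end{itemize}
For a letter $\cD$ condition (A3) is empty, since $dx^{[k]}$ has only simple poles. So $U_{k-1}$ has properties (a) and (c). The removed set is analytic. This follows from (c) and from the fact that singular values are not attained in $\bA$, so that their preimages stay in the compact set $|z|\ge r$.

Now take the point of $U_k$ given by (b) and make $\epsilon_k$ small and nonzero. Consider the values of $\vartheta$ at critical and marked points that lie in $\C^*$, respectively in $\C$. By (c) they stay in a compact subset as $\epsilon_k\to0$, whereas the singular values leave every compact subset. Also, the leading coefficients of the multiple poles of $dV(x^{[k]})$ at marked points tend to zero, while those of $dy^{[k]}$ do not. So the new point lies in $U_{k-1}$, which proves (b). In particular the removed analytic set is proper, and $U_{k-1}$ is connected, open and dense.
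\end{proof}

\section{Specializations and examples}\label{sec:ex}

\subsection{Three letters with infinitely many times}
The word~\eqref{eq:three} is $\Gamma_V\cD_{\hat\psi}\Gamma_S$ with $V=-\sum t_kX^{-k}$ and $S=\sum s_kX^k$.

\begin{corollary}\label{cor:three}
Let $t$ be any sequence with $\sum|t_k|r^{3k}$ small. Let $S$ be small, and suppose that one of the following holds:
\begin{itemize}
\item $\psi'$ and $S$ are rational;
\item $\psi$ is linear and $dS$ is rational;
\item $\psi'$ is rational in $e^\theta$ and $e^S$ is rational.
\end{itemize}
Deform $\psi$ and $S$ canonically. Assume that every point of $D_-$ where $\Theta$ equals a finite pole of $\psi'$ is different from $\infty$ and is not a zero of $d\Theta$. Then both conclusions of Theorem~\ref{th:main} hold in slot $1$, with $(x,y)=(\log X,\Theta)$.
\end{corollary}

\begin{proof}
We are in case (ii), and (A1) is clear. In $D_-$ the function $y^{[3]}$ is holomorphic, and $dx^{[3]}=dx^{[2]}$ has no zeros and only a simple pole at infinity. So (A3) is empty for both letters of the tail, and (A2) holds for $\Gamma_S$. Condition (A2) for $\cD_{\hat\psi}$ is the assumption.
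\end{proof}

\subsection{Classification of weights}

\begin{proof}[Proof of Theorem~\ref{th:class}]
(1) Let $s_e\ne0$, so that the only pole of $\Theta$ in $D_-$ is at infinity. The assumption of Corollary~\ref{cor:three} fails on an analytic set of parameters. This set is proper, since for $t=0$ and $S=s_eX^e$ we have $\Theta=s_ez^e$. There are no logarithmic points, so the first claim follows.

It remains to decide when $dx$ vanishes at infinity. In the local coordinate $Y=1/X^{[2]}$ we have
\[
x=-\log Y-\psi(\Theta),\qquad\Theta=s_eY^{-e}+\dots+s_1Y^{-1}+O(Y).
\]
So $dx$ has a pole at $Y=0$ unless $\psi'=\frac1{e\theta}+\gamma\theta^{-2}+O(\theta^{-3})$ for some constant $\gamma$. In that case
\begin{equation}\label{eq:atinf}
\frac{dx}{dY}\Big|_{Y=0}=-\frac{s_{e-1}}{e\,s_e}\quad(e\ge2),\qquad\qquad\frac{dx}{dY}\Big|_{Y=0}=\frac\gamma{s_1}\quad(e=1).
\end{equation}
This is generically nonzero unless $e=1$ and $\gamma=0$. Theorem~\ref{th:main}(2) gives the recursion.

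(2) For $t=0$ we have $\Theta=S(z)$ and $x=\log z-\psi(S(z))$. By homogeneity all series of Section~\ref{sec:formal} with $n=1$ make sense as formal series in $z$ for numerical $s$. Taking $e=1$, we see that $\psi'$ is rational.

Suppose that $\tilde\psi=\psi^\can+\hbar^{2g}\chi(\theta)+O(\hbar^{2g+2})$ with $g\ge1$ and $\chi\ne0$. Since $\langle0|\cD_{\hat\psi}=\langle0|$, the symbol $W$ in slot $2$ does not depend on $\hat\psi$. For $n=1$ it is divisible by $\hbar$. By~\eqref{eq:TD}, the symbols $\bT W$ for the given and the canonical deformation differ by $\hbar^{2g-1}\chi(y)\,dy+O(\hbar^{2g})$. By~\eqref{eq:tgn}, the two forms $\omega^{(g)}_{1,0}$ therefore differ by $\chi(\Theta)\,d\Theta$. By the hypothesis and part (1), this form is rational with poles only at zeros of $dx$, for generic $s$ and $e\in\{1,2\}$.

The case $e=1$ shows that $\chi$ is rational. The nonzero form $\chi\,d\theta$ then has a pole $a\in\C P^1$, and $a\ne0$. Take $\Theta=s_1z+s_2z^2$ with generic $s_1,s_2$. Every preimage of $a$ must be a zero of $dx$. For $a=\infty$ this contradicts the discussion around~\eqref{eq:atinf}. If $a$ is a finite pole of $\psi'$, its preimages are poles of $dx$, which is again a contradiction. Otherwise both roots of $\Theta(z)=a$ satisfy $z\Theta'(z)\psi'(a)=1$. But $z\Theta'(z)=2a-s_1z$ takes different values at the two roots. Hence $\tilde\psi=\psi^\can$.
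\end{proof}

Here are two weights outside the family~\eqref{eq:old}, with their unique deformations:
\begin{align*}
\psi&=\frac\theta{1-\theta},&\hat\psi&=\frac1\hbar\log\frac{1-\theta+\hbar/2}{1-\theta-\hbar/2}-1;\\
\psi&=\frac12\log(1+\theta),&\hat\psi&=\frac1{2\cosh(\hbar\partial_\theta/2)}\log(1+\theta).
\end{align*}

\subsection{Nested hypergeometric tau functions}
After rescaling by $\hbar$, the nested hypergeometric tau functions of~\cite[Definition~1]{Ale} in charge zero are the values $Z$ of certain words. In these words the letters $\Gamma$ and $\cD$ alternate, and each potential has only positive or only negative powers of $X$.

\begin{corollary}
Consider such a word, of any length, with finitely many nonzero times and with rational weights that have simple zeros and poles. For generic parameters in the sense of Proposition~\ref{prop:generic}, Theorem~\ref{th:main} applies in every slot, with no $\hbar$-deformation and no logarithmic points. If all weights are finite and nonzero at infinity, then the hypothesis of part~\textup{(2)} holds as well, so topological recursion holds in every slot.
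\end{corollary}

\begin{proof}
All letters are canonical without deformation, and all tails are of rational type. So the first claim follows from Proposition~\ref{prop:generic}. For the second, note that the potentials are Laurent polynomials. Along a tail, a pole of $y$ can therefore arise only at a zero or pole of $X$. By (A2) and the assumption at infinity, no later letter changes the order of $X$ at such a point. So every pole of $y$ is a pole of $dx$.
\end{proof}

\subsection{An explicit example}
Consider the word
\[
e^{tJ_1/\hbar}\;\cD_{\log(1+a\theta)}\;e^{cJ_{-1}/\hbar}\;\cD_{\log(1+b\theta)}\;e^{sJ_{-1}/\hbar},
\]
and put $\kappa=1/(1-abst)$. Its spectral curves are
\begin{gather*}
\frac1{X^{[1]}}=\kappa\,\frac{(1+asz)(1+bsz)}z+ac,\qquad X^{[2]}=\frac{z+at}{1+bsz},\qquad X^{[4]}=\kappa\,\frac{(z+at)(z+bt)}z,\\
y^{[3]}=\kappa\Bigl(sz+(a+b)st+\frac tz\Bigr),\qquad y^{[1]}=y^{[3]}+cX^{[2]} .
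\end{gather*}
Indeed, these functions satisfy~\eqref{eq:chain}, and they give $y^{[5]}=t/z$ and $y^{[0]}=sz+c(X^{[2]}-at)$. For generic $a,b$ and generic small $t,c,s$, the differentials in slot $1$ satisfy topological recursion with the two ramification points $z=\pm1/(s\sqrt{ab})$. For $a=b$ one of these points is a pole of $y^{[1]}$. So the hypothesis of Theorem~\ref{th:main}(2) is not automatic.

In slot $2$ the form $dx$ has no zeros, and the theorem says that all stable differentials vanish. This can be confirmed directly. By the hook-content formula,
\[
\cD_{\log(1+b\theta)}\,e^{sJ_{-1}/\hbar}|0\rangle=\exp\Bigl(\sum_{k>0}\frac{b^{k-1}s^kJ_{-k}}{k\hbar}\Bigr)|0\rangle,
\]
and there is a similar identity on the left. Thus the currents in slot $2$ are Gaussian.

\end{document}
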